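\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\def\CM{\mathcal M}
\def\IZ{\mathbb Z}
\def\IQ{\mathbb Q}
\def\G{\Gamma}
\def\Sg{\Sigma}

\title[One singular fiber and arbitrary fundamental group]{Lefschetz Fibrations with One Singular Fiber and Prescribed Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
ABSTRACT: Let $\G$ be a group with $k$ generators and $l$ relators. If $h\geq 2$, $g\geq k+3$ and $2(h-1)(g-k)\geq k+l+4$, then $\G\times\pi_1(\Sg_h)$ is the fundamental group of a genus $g$ Lefschetz fibration over $\Sg_h$ with exactly one singular fiber. For aspherical presentations this bound on $g$ is sharp up to an additive term depending only on $k$. For large $g$ we also prescribe the signature and the fundamental class. This determines, up to stable diffeomorphism, all total spaces with these fundamental groups.
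\end{quote}

\section{Introduction}

Let $\Sg_h$ be the closed oriented surface of genus $h$, and put $\pi_h=\pi_1(\Sg_h)$. Write $N(g,h)$ for the least positive number of singular fibers of a relatively minimal genus $g$ Lefschetz fibration over $\Sg_h$. Korkmaz and Ozbagci \cite{ko} proved that $N(g,h)=1$ precisely when $g\geq 3$ and $h\geq 2$. We strengthen their theorem by prescribing the topology of the total space, over the same bases.

For a finitely presented group $\G$, let $N(g,h;\G)$ be the same minimum, taken over the fibrations whose total space has fundamental group $\G\times\pi_h$ (it is $\infty$ if there are none). The closest earlier result is due to Amor\'os, Bogomolov, Katzarkov and Pantev \cite{abkp}. For each $\G$ they found a fibration with one singular fiber whose fundamental group is an extension of $\pi_h$ by $\G$, where $h$ depends on the presentation. We show that every $h\geq 2$ works for every $\G$, with a fiber genus that does not depend on the lengths of the relators.

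\begin{thm}\label{thm1}
Let $\G$ have a presentation with $k$ generators and $l$ relators.
\begin{enumerate}
\item[(a)] If $h\geq 2$, $g\geq k+3$ and $2(h-1)(g-k)\geq k+l+4$, then $N(g,h;\G)=1$.
\item[(b)] If $N(g,h;\G)=1$, then $h\geq 2$ and $g\geq 3$. If in addition the presentation complex is aspherical, then $2(h-1)g\geq l-k-1$.
\end{enumerate}
\end{thm}

For $k=l=0$ the range in (a) is exactly $g\geq3$, $h\geq2$. For $k=2$, small cancellation theory gives aspherical presentations with any number of relators. For these groups, the least genus allowed by (a) exceeds the least possible genus by at most $7$, for all $l$ and all $h\geq 2$.

A genus $g$ fibration $X\to\Sg_h$ with one singular fiber has Euler characteristic $e(X)=4(g-1)(h-1)+1$. It is almost complex, so $e(X)+\sigma(X)$ is divisible by $4$, that is, $\sigma(X)\equiv 3\pmod 4$. Our second theorem says that, for large $g$, this is the only restriction on the bordism class of $X$.

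\begin{thm}\label{thm2}
Let $\G$ be finitely presented, $h\geq2$, $\xi\in H_4(\G\times\pi_h;\IZ)$ and $s\equiv 3\pmod 4$. For every sufficiently large $g$ there are a relatively minimal genus $g$ Lefschetz fibration $X\to\Sg_h$ with exactly one singular fiber and $\sigma(X)=s$, and an isomorphism $\pi_1(X)\cong\G\times\pi_h$ under which the fundamental class of $X$ maps to $\xi$.
\end{thm}

\begin{cor}\label{cor3}
Let $M$ be a closed connected oriented smooth $4$-manifold with $\pi_1(M)\cong\G\times\pi_h$, $h\geq2$, and let $W=\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$. There is a relatively minimal Lefschetz fibration $X\to\Sg_h$ with exactly one singular fiber such that $M\#pW\cong X\#qW$ as oriented manifolds for some $p,q$ if and only if $\sigma(M)\equiv3\pmod 4$.
\end{cor}

We obtain no new values of the numbers $N(g,h)$ themselves. See the remarks at the end.

\section{Definitions and Proofs}

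See \cite{gs} for Lefschetz fibrations. A singular fiber always contains exactly one critical point. We compose maps from right to left, write $[x,y]=xyx^{-1}y^{-1}$, and denote the right Dehn twist about $a$ by $t_a$.

We begin with the lower bound, which is an argument of the kind used in \cite{hw}.

\begin{prop}\label{lower}
If $\G$ has an aspherical presentation with $k$ generators and $l$ relators, then $N(g,h;\G)\geq 2(l-k-1)-4g(h-1)$.
\end{prop}

{\it Proof.} Let $X$ have $n$ singular fibers and fundamental group $\G\times\pi_h$. Put $b=b_1(\G)$. From $e(X)=4(g-1)(h-1)+n$ and $b_1(X)=2h+b$ we get
\[ b_2(X)=4g(h-1)+n+2+2b. \]
The space $H^2(\G;\IQ)$ has dimension $l-k+b$ and injects into $H^2(X;\IQ)$. Its image is isotropic, because $H^4(\G;\IQ)=0$. Hence $b_2(X)\geq2(l-k+b)$. \qed

\bigskip
Let $S$ be a compact connected oriented surface with one boundary component and a base point on it. Let $\widehat S$ be $S$ capped with a disc, and $\CM(S)$ the mapping class group relative to the boundary. A {\it handle} in $S$ is an embedded one-holed torus.

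\begin{df}
A {\it $\G$-surface} is such a surface $S$ with a homomorphism $\psi:\pi_1(S)\to\G$ that kills $\partial S$. Put
\[ \CM(S,\psi)=\{f\in\CM(S):\psi\circ f_*=\psi\}. \]
A curve or a connected subsurface is {\it null} if $\psi$ kills its fundamental group.

The {\it sum} $S_1\natural\cdots\natural S_r$ of $\G$-surfaces is obtained by gluing them into the holes of an $r$-holed disc $D$. Collapsing $D$ maps the sum onto $\widehat S_1\vee\dots\vee\widehat S_r$, and this defines $\psi$ on it. A {\it summand} of a $\G$-surface is a subsurface bounded by one null curve.
\end{df}

Disjoint collections of the $S_i$ lie in disjoint summands of the sum. A diffeomorphism supported in a null summand $U$ preserves $\psi$, since $\psi$ factors through $\pi_1(S/U)$.

Let $c$ be a null nonseparating curve on $S$. A relation
\begin{equation}\label{rel}
t_c=[A_1,B_1]\cdots[A_h,B_h],\qquad A_i,B_i\in\CM(S,\psi),
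\end{equation}
defines a relatively minimal Lefschetz fibration $X\to\Sg_h$ with fiber $\widehat S$ and one singular fiber. The center of the capping disc gives a section of square zero. Let $R$ be the smallest normal subgroup of $\pi_1(S)$ that contains $c$ and is invariant under the group generated by the $A_i$ and $B_i$. We call $R$ the {\it vanishing subgroup} of the relation. Clearly $R\subset\ker\psi$.

\begin{lemma}\label{pi1}
There is a homomorphism $\pi_1(X)\to\G\times\pi_h$ which is $\psi$ on the fiber and the identity of $\pi_h$ on the section. If $\psi$ is onto and $R=\ker\psi$, it is an isomorphism.
\end{lemma}

{\it Proof.} The complement of the singular fiber has fundamental group $\pi_1(\widehat S)\rtimes F_{2h}$, where the free group $F_{2h}$ is carried by the section and acts through the $A_i$ and $B_i$. Putting the singular fiber back kills $c$ and the boundary of the punctured section. So $\pi_1(X)=Q\rtimes\pi_h$, where $Q$ is the quotient of $\pi_1(\widehat S)$ by the image of $R$. Both claims follow from the invariance of $\psi$. \qed

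\bigskip
The idea of letting the monodromy orbit of one vanishing cycle impose all the relations comes from \cite{abkp}. The identity in the next lemma is that of \cite{ko}. We add a particular choice of $w$, suggested by the generating pairs of \cite{k}.

\begin{lemma}\label{lantern}
Let $U$ have genus $n\geq3$ and one boundary component, and let $c\subset U$ be nonseparating. There are $u,f,v,w\in\CM(U)$ with $t_c=[u,f][v,w]$ such that
\begin{enumerate}
\item[(i)] $u$ is supported in a genus two subsurface $U_0$ with one boundary component;
\item[(ii)] the orbit of $c$ under the group $\langle t_c,v,w\rangle$ normally generates $\pi_1(U)$.
\end{enumerate}
\end{lemma}

{\it Proof.} Embed in $U$ a four-holed sphere $L$ with connected complement and boundary curves $c,a_1,a_2,a_3$. The lantern relation gives curves $b_1,b_2,b_3$ in $L$ with
\[ t_c=(t_{b_1}t_{a_1}^{-1})(t_{b_2}t_{a_2}^{-1})(t_{b_3}t_{a_3}^{-1}). \]
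The $t_{a_i}$ commute with all these twists, so we may number the $a_i$ so that $b_3$ separates $c$ from $a_3$ in $L$. Then each of the systems $(a_1,b_1)$, $(b_2,a_2)$ and $(b_3,a_3,c)$ has connected complement in $U$, because both halves of $L$ stay attached to $U\setminus L$. Choose $f$ with $f(a_1)=b_2$ and $f(b_1)=a_2$. Put $u=t_{b_1}t_{a_1}^{-1}$ and $v=t_{b_3}$. As $a_1\cup b_1$ has connected complement, (i) holds.

Let $c_1,\dots,c_{2n}$ be a chain of curves whose union is a spine of $U$. The curves $c_1,c_3,c_6$ are disjoint and independent in homology, so their complement is connected. After moving the chain by a diffeomorphism we have $(c_1,c_3,c_6)=(b_3,a_3,c)$. Put $w=(t_{c_1}\cdots t_{c_{2n}})^2$. The braid relations give $w(c_i)=c_{i+2}$ for $i\leq 2n-2$. In particular $w(b_3)=a_3$, and therefore $t_c=[u,f][v,w]$.

Conjugating $v=t_{c_1}$ and $t_c=t_{c_6}$ by powers of $w$, we see that $\langle t_c,v,w\rangle$ contains every $t_{c_i}$. Since $t_{c_i}t_{c_{i+1}}(c_i)=c_{i+1}$, every $c_i$ lies in the orbit of $c$. This proves (ii). \qed

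\bigskip
We need homology classes attached to a $\G$-surface. The map $\widehat S\to B\G$ gives $[S]\in H_2(\G)$. For $f\in\CM(S,\psi)$, map the mapping torus of $f$ on $\widehat S$ to $B\G$, by $\psi$ on the fiber and trivially on the section. This gives $\mu(f)\in H_3(\G)$. A bundle over a pair of pants shows that $\mu$ is a homomorphism. If $f$ is supported in a null summand $U$, then $\mu(f)=0$, because the map to $B\G$ factors up to homotopy through the surface $\widehat S/U$.

Next we recall handle slides. Let $T_1,\dots,T_m$ be disjoint handles in $S$, and write $S$ as the boundary connected sum of a surface $S_0$ and the $T_j$. Let $\alpha_j,\beta_j$ be curves in $T_j$ meeting once, so that $\pi_1(S)=\pi_1(S_0)*F(\alpha_j,\beta_j)$. Regard $S$ as the upper boundary of the $3$-manifold $C$ obtained from $S_0\times[0,1]$ by attaching $1$-handles with belt circles $\alpha_j$. Then
\[ \pi_1(C)=\pi_1(S)/\langle\!\langle\alpha_1,\dots,\alpha_m\rangle\!\rangle=\pi_1(S_0)*F(\beta_1,\dots,\beta_m). \]
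Let $\rho_1,\dots,\rho_m\in\pi_1(S_0)$. Dragging one foot of each $1$-handle around a suitable loop gives a diffeomorphism of $C$ which is the identity on $S_0\times0$, preserves each curve $\alpha_j$, and acts on $\pi_1(C)$ by $\beta_j\mapsto\beta_j\rho_j$. We call its restriction to $S$ the {\it slide} $\beta_j\mapsto\beta_j\rho_j$.

The following lemma lets each handle impose two relations. This is what makes Theorem \ref{thm1} sharp.

\begin{lemma}\label{slide}
Let $T_1,\dots,T_m$ be disjoint null handles in a $\G$-surface $S$, and let $\rho_1,\dots,\rho_{2m}\in\ker\psi$. There is $\theta\in\CM(S,\psi)$ with $\mu(\theta)=0$ such that the normal closure $K$ of the groups $\pi_1(T_j)$ and $\pi_1(\theta(T_j))$, $1\leq j\leq m$, contains every $\rho_i$.
\end{lemma}

{\it Proof.} Working modulo the $\pi_1(T_j)$, we may assume $\rho_i\in\pi_1(S_0)$. Let $\theta'$ be the slide $\beta_j\mapsto\beta_j\rho_j$. It preserves $\psi$, since $\psi$ factors through $\pi_1(C)$ and kills the $\rho_j$. The mapping torus of $C$, capped off, is a bordism over $B\G$ from the mapping torus of $\theta'$ to $\widehat S_0\times S^1$. The latter maps to $B\G$ through $\widehat S_0$, so $\mu(\theta')=0$. Exchanging the roles of $\alpha_j$ and $\beta_j$, let $\theta''$ be the slide $\alpha_j\mapsto\alpha_j\rho_{m+j}$. Put $\theta=\theta'\theta''$. Then $\theta\in\CM(S,\psi)$ and $\mu(\theta)=0$.

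Since $\theta''$ preserves the curve $\beta_j$, the group $K$ contains $\theta'(\beta_j)$, and hence $\rho_j$, for $j\leq m$. So $K$ contains the normal closure $K_0$ of the $\alpha_j,\beta_j,\rho_j$ with $j\leq m$. For every $x\in\pi_1(S)$ we have $\theta'(x)\equiv x$ modulo $K_0$. Therefore
\[ \theta(\alpha_j)\equiv\theta''(\alpha_j)\equiv\rho_{m+j}\pmod{K_0}, \]
and $\rho_{m+j}\in K$ as well. \qed

\bigskip
{\it Proof of Theorem \ref{thm1}.} The first assertion of (b) is proved in \cite{ko}, and the second follows from Proposition \ref{lower}.

For (a), let $S_0$ have genus $k$ and standard generators $x_i,y_i$. Send the $x_i$ to the generators of $\G$ and the $y_i$ to $1$. Let $U$ be a null surface of genus $g-k\geq3$, and put $S=S_0\natural U$. Then $\psi$ is onto. Its kernel is normally generated by $\pi_1(U)$ and $k+l$ further elements, namely the $y_i$ and the relators.

Take $c,u,f,v,w,U_0$ in $U$ as in Lemma \ref{lantern}. By hypothesis,
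\[ k+l\leq 2(g-k-2)+2(h-2)(g-k). \]
Divide the $k+l$ elements into one set of size at most $2(g-k-2)$ and $h-2$ sets of size at most $2(g-k)$. There is a summand disjoint from $U_0$ that contains $S_0$ and $g-k-2$ disjoint handles of $U$. Apply Lemma \ref{slide} in this summand to the first set, and call the result $\theta$. Apply it in $S$, with $g-k$ disjoint handles of $U$, to the other sets, and call the results $\theta_3,\dots,\theta_h$. Since $\theta$ commutes with $u$, we have in $\CM(S,\psi)$
\[ t_c=[u,f\theta^{-1}]\,[v,w]\,[\theta_3,1]\cdots[\theta_h,1]. \]

The monodromy group contains $t_c$, $v$ and $w$. By Lemma \ref{lantern}(ii), the vanishing subgroup $R$ contains $\pi_1(U)$. Hence it contains the fundamental groups of the surfaces $\theta_i(U)$ and of $(f\theta^{-1})^{-1}(U)=\theta(U)$. By Lemma \ref{slide} it contains all $k+l$ elements. Thus $R=\ker\psi$, and Lemma \ref{pi1} completes the proof. \qed

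\bigskip
For Theorem \ref{thm2} we allow relations in $\CM(S,\psi)$ made of commutators and of right and left twists about null curves. Such a relation defines an achiral Lefschetz fibration $Z$ with a section. As before, $Z$ maps to $B\G$ by $\psi$ on the fiber and trivially on the section. Let
\[ \omega(Z)=(\sigma(Z),[Z])\in\IZ\oplus H_4(\G)=\Omega_4(B\G) \]
be its oriented bordism class. We use two rules.

\smallskip
{\it Addition.} If $S=S_1\natural S_2$ and all monodromies are supported in $S_1\sqcup S_2$, then each of $[S]$, $\mu$ and $\omega$ is the sum of the corresponding classes for $S_1$ and $S_2$. Indeed, attaching a $1$-handle to each fiber along the two sections gives a bordism over $B\G$. A product bundle has $\omega=0$, since its base bounds. So adding a summand with trivial monodromy does not change $\omega$.

\smallskip
{\it Subtraction} (cf.\ \cite{ekkos}). Suppose that the relation of $Z$ contains $t_c^{\varepsilon}$, $\varepsilon=\pm1$, and that $X$ is given by (\ref{rel}). Substituting (\ref{rel}) for $t_c$ gives a fibration $Z'$ with
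\[ \omega(Z')=\omega(Z)-\varepsilon\,\omega(X). \]
For the signature this is Novikov additivity. For the homology class, form the union of $Z$ and $X$ along the neighborhoods of the two singular fibers. It maps to $B\G$ by van Kampen's theorem, and $[Z']=[Z]-\varepsilon[X]$ holds in it.

\smallskip
On surface bundles, $\omega$ defines a homomorphism $H_2(\CM(S,\psi))\to\Omega_4(B\G)$. By the universal coefficient theorem it is induced by a central extension $\widetilde\CM$ of $\CM(S,\psi)$ by $\Omega_4(B\G)$. That is, if $\prod[x_i,y_i]=1$ defines the bundle $E$, then $\prod[\tilde x_i,\tilde y_i]=\pm\omega(E)$ for any lifts $\tilde x_i,\tilde y_i$.

\begin{lemma}\label{central}
{\rm (i)} Elements of $\CM(S,\psi)$ supported in disjoint summands have commuting lifts in $\widetilde\CM$.

{\rm (ii)} If two relations of the form (\ref{rel}) for the same $c$ have the same product of lifted commutators, then their total spaces have the same $\omega$.
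\end{lemma}

{\it Proof.} (i) Two such elements define a bundle over the torus. By addition, its class is a sum of two classes of the form (mapping torus)$\times S^1$, each of which bounds (mapping torus)$\times D^2$ over $B\G$.

(ii) Subtracting one fibration from the other gives a surface bundle, and the hypothesis says that its $\omega$ is zero. \qed

\bigskip
We first realize classes with no control on the genus of the base.

\begin{lemma}\label{h3}
Every $\nu\in H_3(\G)$ equals $\mu(f)$ for some $f\in\CM(S,\psi)$ with $[S]=0$.
\end{lemma}

{\it Proof.} Represent $\nu$ by a map $M\to B\G$ from a closed connected oriented $3$-manifold. Choose an open book on $M$ with page $P$. We may assume that on a neighborhood $\partial P\times D^2$ of the binding the map factors through $\partial P$. Let $\overline P$ be the mirror image of $P$, and attach $\overline P\times D^2$ to $M\times[0,1]$ along $\partial P\times D^2\times 1$. Extend the map by $\overline P\times D^2\to P\subset M\to B\G$.

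The new boundary component is a mapping torus representing $\nu$. Its fiber is the double $P\cup\overline P$, which maps to $B\G$ through $P$ and so has class zero. The monodromy is the identity on $\overline P$, and the circles $\{p\}\times S^1$, $p\in\overline P$, map to points. Hence the monodromy preserves $\psi$. Remove a disc from $\overline P$ to obtain $S$. \qed

\begin{prop}\label{large}
Let $\eta\in H_4(\G)$, $s\equiv3\pmod4$ and $m\geq1$. There is a $\G$-surface $S$ with $\psi$ onto, $[S]=0$ and at least $m$ disjoint null handles, carrying a relation
\[ t_c=[a_1,b_1]\cdots[a_n,b_n] \]
of the form (\ref{rel}), such that $\mu(a_i)=\mu(b_i)=0$ for all $i$, the vanishing subgroup is $\ker\psi$, and $\omega=(s,\eta)$.
\end{prop}

{\it Proof.} Represent $\eta$ by a closed connected oriented smooth $4$-manifold $M\to B\G$. By a theorem of Baykur \cite{b}, which builds on \cite{ef}, we have $M=M_+\cup M_-$, where $M_+$ and $-M_-$ are Lefschetz fibrations over the disc with bounded fiber $P$ and homologically nontrivial vanishing cycles, inducing the same open book on their common boundary. So the complement of a neighborhood $\partial P\times D^3$ of the binding is an achiral Lefschetz fibration over $S^2$.

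Attach $\overline P\times D^3$ to $M\times[0,1]$ as in Lemma \ref{h3}. We obtain an achiral fibration $Z\to S^2$ with fiber $P\cup\overline P$ and $[Z]=\eta$. After removing a disc from $\overline P$, it is given by a relation
\begin{equation}\label{achiral}
t_{e_1}^{\varepsilon_1}\cdots t_{e_r}^{\varepsilon_r}=1
\end{equation}
on a $\G$-surface $S_1$ with $[S_1]=0$. The $e_i$ are null, as they bound discs in $M$. They are nonseparating, as the double retracts onto $P$.

Let $S_0$ be as in the proof of Theorem \ref{thm1}. Its homomorphism is onto and factors through a handlebody, so $[S_0]=0$. Put $S=S_1\natural S_0\natural U$, where $U$ is null and of large genus.

For each $i$ take a curve $d_i\subset S_1$ meeting $e_i$ once. Since $\psi$ is onto on $S_0$, a slide $d_i\mapsto d_i\rho$ inside $S_1\natural S_0$ carries $d_i$ to a null curve that still meets $e_i$ once. So $e_i$ lies in a null handle disjoint from $U$. Joining this handle by bands to two handles of $U$, we get a null summand $U_i$ of genus three. Lemma \ref{lantern} writes $t_{e_i}$ as a product of two commutators in $\CM(U_i)$. The corresponding fibration has class zero in $H_4(\G)$, because its map to $B\G$ factors up to homotopy through $\widehat S/U_i$.

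Substitute these expressions in (\ref{achiral}). By subtraction, we get a surface bundle $E$ with $[E]=\eta$, each of whose monodromy generators is supported in a null summand. Its signature is divisible by $4$ \cite{me}.

Now start from the relation $t_c=[u,f][v,w]$ of Lemma \ref{lantern} in $\CM(U)$. It has class zero in $H_4(\G)$ and signature congruent to $3$ modulo $4$. Multiply its right side by the following products of commutators, each equal to $1$.
\begin{itemize}
\item The relator of $E$.
\item Relators in $\CM(U)$ of surface bundles of signature $\pm4$, as many as are needed to bring the total signature to $s$. These exist because the signature takes the value $4$ on $H_2(\CM(\widehat U))$ \cite{me}, and $H_2(\CM(U))\cong H_2(\CM(\widehat U))$ in large genus \cite{har}. Their classes in $H_4(\G)$ vanish.
\item The commutator $[\theta,1]$, where $\theta$ is given by Lemma \ref{slide} for handles of $U$ and a finite set of normal generators of $\ker(\pi_1(S_1\natural S_0)\to\G)$. Such a set exists because $\G$ is finitely presented. It does not depend on $U$, so we may assume that $U$ has enough handles.
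\end{itemize}
The class $\omega$ adds under these fiber sums, so it becomes $(s,\eta)$. The vanishing subgroup is $\ker\psi$ by Lemmas \ref{lantern}(ii) and \ref{slide}. Every generator is either $\theta$ or supported in a null summand, so $\mu$ vanishes on all of them. \qed

\bigskip
It remains to compress $n$ commutators into two. We use the displacement identity of Burago, Ivanov and Polterovich \cite{bip}, which Baykur and Korkmaz \cite{bk} applied to signatures of surface bundles. The additional work is to keep control of the fundamental group and the fundamental class.

\bigskip
{\it Proof of Theorem \ref{thm2}.} By the K\"unneth formula,
\[ H_4(\G\times\pi_h)\cong H_4(\G)\oplus H_3(\G)^{2h}\oplus H_2(\G), \]
where the components are obtained by capping with a basis of $H^*(\Sg_h)$ and projecting to $B\G$. For the fibration given by (\ref{rel}), the components of the fundamental class are $[X]$, the classes $\mu(A_i)$ and $\mu(B_i)$, and $[S]$, up to signs and order fixed once and for all. So we must arrange $\omega(X)=(s,\eta)$, give $\mu$ the values $\nu_1,\dots,\nu_{2h}$ on $A_1,B_1,\dots,A_h,B_h$, and give the fiber the class $\zeta$, for prescribed $\eta$, $\nu_j$ and $\zeta$.

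\smallskip
{\it The fiber.} Choose a $\G$-surface $P_0$ with $[P_0]=\zeta$. By Lemma \ref{h3}, choose $\G$-surfaces $P_j$ with $[P_j]=0$ and $f_j\in\CM(P_j,\psi)$ with $\mu(f_j)=\nu_j$, for $1\leq j\leq2h$. Let $\G$ have $k$ generators, and take $S$, $c$, $a_i$, $b_i$ from Proposition \ref{large} with
\[ m> k+\sum_{j=0}^{2h}\operatorname{rank}\pi_1(P_j). \]
For any $e\geq0$, let $(S',\psi')$ be the sum of $n+5$ copies $S^0,\dots,S^{n+4}$ of $S$, the surfaces $P_0,\dots,P_{2h}$, and null handles $T^1,\dots,T^e$. Then $[S']=\zeta$. As $e$ varies, the genus of $S'$ takes every sufficiently large value. Identify $S$ with $S^0$.

\smallskip
{\it Two commutators.} Let $F$ be a diffeomorphism of $S'$ that preserves the holed disc $D$, permutes the copies $S^j$ cyclically by the identity maps, and is supported in a summand disjoint from the $P_j$ and the $T^j$. Collapsing $D$ and identifying the copies gives an $F$-invariant map from $S'$ to a $2$-complex, through which $\psi'$ factors. Hence $F\in\CM(S',\psi')$ and $\mu(F)=0$.

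For $x$ supported in $S^0$, write $x^{(j)}=F^jxF^{-j}$. Put $z_j=[a_j,b_j]$ and $y_j=z_{j+1}\cdots z_n$, so that $y_0=t_c$ and $y_n=1$. Define
\[ Y=\prod_{j=0}^{n-1}y_j^{(j)},\qquad A=\prod_{j=1}^na_j^{(j)},\qquad B=\prod_{j=1}^nb_j^{(j)}. \]
Elements with different superscripts commute, and $y_jy_{j-1}^{-1}=z_j^{-1}$. Therefore
\[ [Y,F]=y_0\prod_{j=1}^n(y_jy_{j-1}^{-1})^{(j)}=y_0\,[A,B]^{-1}, \]
that is,
\begin{equation}\label{bip}
[a_1,b_1]\cdots[a_n,b_n]=[Y,F][A,B].
\end{equation}
By Lemma \ref{central}(i), applied to $S'$, the same computation is valid for lifts to $\widetilde\CM$. Also $\mu(Y)=\mu(A)=\mu(B)=0$.

\smallskip
{\it Three more mapping classes.} Choose three disjoint summands, disjoint also from a summand containing $S^0,\dots,S^n$, as follows.
\begin{itemize}
\item The first contains $S^{n+1}$, $S^{n+2}$ and all $P_j$ with $j\neq4$. Let $x$ run through free generators of these $\pi_1(P_j)$, and through $k$ elements of $\pi_1(S^{n+2})$ whose images generate $\G$. For each $x$ choose $\bar x\in\pi_1(S^{n+1})$ with the same image in $\G$. Let $\theta_1$ be given by Lemma \ref{slide} in this summand, for the null handles of $S^{n+1}$ and the elements $x\bar x^{-1}$.
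\item The second contains $S^{n+3}$ and the $T^j$. Let $\tau$ cyclically permute $T^1,\dots,T^e$ and one null handle of $S^{n+3}$, with support in a null summand inside it.
\item The third contains $S^{n+4}$ and $P_4$. Define $\theta_2$ in the same way as $\theta_1$, using the null handles of $S^{n+4}$, free generators $x$ of $\pi_1(P_4)$, and $\bar x\in\pi_1(S^{n+4})$.
\end{itemize}
Put
\[ A_1=Yf_1,\qquad B_1=Ff_2,\qquad A_2=A\,\theta_1\tau f_3,\qquad B_2=B\,\theta_2f_4, \]
and $A_i=f_{2i-1}$, $B_i=f_{2i}$ for $i\geq3$.

By the choice of supports and Lemma \ref{central}(i), we have $[A_1,B_1]=[Y,F]$, $[A_2,B_2]=[A,B]$ and $[A_i,B_i]=1$ for $i\geq3$, both in $\CM(S',\psi')$ and for lifts to $\widetilde\CM$. With (\ref{bip}) this gives $t_c=\prod_{i=1}^h[A_i,B_i]$. Let $X\to\Sg_h$ be the resulting fibration. By Lemma \ref{central}(ii) and addition, $\omega(X)=(s,\eta)$. Since $\mu$ vanishes on $Y,F,A,B,\theta_1,\theta_2,\tau$, its values on $A_1,B_1,\dots,A_h,B_h$ are $\nu_1,\dots,\nu_{2h}$.

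\smallskip
{\it The fundamental group.} Let $R$ be the vanishing subgroup of this relation. Let $R_j\subset\pi_1(S)$ be its preimage under the inclusion of $S$ as $S^j$. Since $B_1$ maps $S^j$ to $S^{j+1}$ by the identity, all the $R_j$ coincide. For $1\leq j\leq n$, the maps $A_2$ and $B_2$ act on $S^j$ as $a_j$ and $b_j$. So $R_0$ contains $c$ and is invariant under the group generated by the $a_j$ and $b_j$. By Proposition \ref{large}, $R_j=\ker\psi$ for every $j$.

In particular, $R$ contains the fundamental group of every null handle in every copy of $S$. The map $A_2$ acts as $\tau$ on the second summand, so $R$ contains each $\pi_1(T^j)$. For a null handle $T\subset S^{n+1}$ we have $A_2(T)=\theta_1(T)$, and for a null handle $T\subset S^{n+4}$ we have $B_2(T)=\theta_2(T)$. By Lemma \ref{slide}, $R$ contains all the elements $x\bar x^{-1}$.

It follows that each $\partial P_j$ is congruent modulo $R$ to an element of $\ker\psi$ in a copy of $S$, so it lies in $R$. Thus $R$ contains the boundaries of all the holes of $D$, and hence $\pi_1(D)$. The copies $S^j$ therefore define homomorphisms $\iota_j:\G\to\pi_1(S')/R$ that do not depend on connecting paths in $D$. Their images generate $\pi_1(S')/R$, and $\iota_{n+1}=\iota_{n+2}$, both because of the relations $x=\bar x$. The automorphism induced by $B_1$ carries $\iota_j$ to $\iota_{j+1}$, so all the $\iota_j$ are equal.

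Hence $\iota_0$ is onto. Its composition with $\psi'$ is the identity of $\G$, so $R=\ker\psi'$. By Lemma \ref{pi1}, $\pi_1(X)\cong\G\times\pi_h$. \qed

\bigskip
{\it Proof of Corollary \ref{cor3}.} Necessity was explained in the introduction. Conversely, Theorem \ref{thm2} gives an $X$ with the same fundamental group, signature and fundamental class as $M$. By Kreck \cite{kr}, two closed oriented smooth $4$-manifolds with nonspin universal covers that agree in these three invariants become diffeomorphic after adding copies of $S^2\times S^2$ to each. Apply this to $M\#W$ and $X\#W$, and use $W\#(S^2\times S^2)\cong W\#W$. \qed

\bigskip
\noindent{\bf Remarks.}

1) Take $\G=\pi_1(M)$ and $\xi=[M]$ in Theorem \ref{thm2}. It follows that every closed oriented aspherical $4$-manifold $M$ receives a degree one map from a Lefschetz fibration over $\Sg_2$ with one singular fiber.

2) By Proposition \ref{lower}, $N(g,h;\G)\geq2(l-k-1)$ for aspherical presentations when $h\leq1$, whatever $g$ is. So over the sphere and the torus no bounded number of singular fibers suffices for all $\G$.

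3) Our singular fiber is irreducible, and in general it must be. If the only vanishing cycle separates, then the kernel of $\pi_1(X)\to\pi_h$ has abelianization $\IZ^{2g}$.

4) OTHER EXTENSIONS.

The fundamental group of a Lefschetz fibration over $\Sg_h$ is finitely presented and maps onto $\pi_h$ with finitely generated kernel. We have treated only direct products. We do not know whether, for $h\geq2$, every such extension occurs with one singular fiber.

5) THE NUMBERS $N(g,h)$.

For genus two see \cite{mo,sy}. For fibrations over the torus see \cite{ham,sy}, and for a genus $19$ example with three singular fibers see \cite{bss}. Our method needs two commutators and does not determine $N(g,0)$ or $N(g,1)$.

6) Baykur and Hirose \cite{bh} strengthened the theorem of \cite{ko} in another way. For all $g\geq3$ and $h\geq2$ they found a fibration with one singular fiber whose monodromy extends over a handlebody.

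\end{document}
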